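\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\algsetup{indent=2em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Fast C-K-R Partitions by Deleting Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mendel and Schwob that the probabilistic partition of Calinescu, Karloff, and Rabani can be sampled in a weighted graph in $O(m\log n+n\log^2 n)$ expected time. The centers are deleted rather than inserted, which turns every step into an ordinary shortest-path computation on a random block of a known partition.
\end{abstract}

\section{Introduction}\label{sec:intro}

A probabilistic partition cuts a metric space at random into blocks of small diameter, while rarely separating nearby points. Such partitions go back to Linial and Saks~\cite{LS} and Bartal~\cite{Bartal}. The one of Calinescu, Karloff and Rabani~\cite{CKR} underlies optimal probabilistic embeddings into trees~\cite{FRT} and distance oracles with constant query time~\cite{MN}.

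It is defined as follows. Given an $n$-point metric space $(X,\rho)$ and a scale $\Delta>0$, draw a uniformly random ordering $x_1,\ldots,x_n$ of $X$ and, independently, a uniformly random radius $R\in[\Delta/4,\Delta/2]$. Give each $v\in X$ the label
\begin{equation}\label{eq:ckr}
 \ell(v)=\min\{j:\ \rho(x_j,v)\le R\}.
\end{equation}
The classes of equally labeled points form the \emph{$\Delta$-bounded CKR partition}. Evaluating~\eqref{eq:ckr} directly takes quadratic time, but this can be avoided when $\rho$ comes from a sparse graph.

\begin{theorem}[Mendel and Schwob~\cite{MS}]\label{thm:main}
Let $\rho$ be the shortest-path metric of an undirected graph $G=(X,E,\omega)$ with $n$ vertices, $m$ edges and positive weights. For every $\Delta>0$, a $\Delta$-bounded CKR partition of $(X,\rho)$ can be sampled in $O(m\log n+n\log^2 n)$ expected time.
\end{theorem}

We give a new proof of Theorem~\ref{thm:main}, based on Algorithm~\ref{alg:delete} (Section~\ref{sec:ckr}). Initially every vertex is a center. We delete the centers in random order, and after each deletion we find a new nearest center for the vertices that have lost theirs.

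\subsubsection*{Inserting centers.}
The earlier proofs known to us insert $x_1,x_2,\ldots$ one at a time. This is the method of~\cite{MS}, and before that of Cohen~\cite{Cohen}, whose least-element lists determine~\eqref{eq:ckr} and are computed within the same time bound. The vertices attracted by a new center are not known in advance, so they are discovered by a pruned version of Dijkstra's algorithm that keeps its labels from one search to the next. One then has to show that the pruned search is still correct, bound the number of prefix minima in the sequence of distances from each vertex to the centers, and charge the priority-queue operations to those minima. The presentation of Blelloch, Gu, Shun and Sun~\cite{BGSS} also relies on searches that inherit their labels.

\subsubsection*{Deleting centers.}
When a center is deleted, the affected vertices are known \emph{before} any search begins: they are its Voronoi cell. We can therefore write down the subproblem and pass it to an unmodified shortest-path algorithm. The same harmonic sum appears in the running time, now because a random one of $i$ disjoint cells carries on average a $1/i$ fraction of the graph. The proof involves no pruned search, no prefix minima and no priority queue.

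The ingredients are familiar. Voronoi diagrams of graphs are computed from an artificial source in~\cite{Mehlhorn,Erwig}. Recomputing only the distances affected by a deletion is standard in dynamic shortest paths~\cite{RR}. Averaging over a randomly deleted site is the idea of backwards analysis, due to Chew~\cite{Chew} and developed by Seidel~\cite{Seidel}. What we add is the observation that, for CKR partitions, the backward process can itself serve as the algorithm.

\subsection*{Further Results}
Since the shortest-path algorithm is never opened, it can be replaced. Blelloch, Gu and Sun~\cite{BGS} point out that the linear-time algorithm of Thorup~\cite{Thorup} does not visit vertices in order of distance, a property that their insertion-based construction needs. They obtain tree embeddings in $O(m\log n)$ time by using approximate distances instead. Deletion needs no such property, and this gives the following bound for the exact CKR distribution.

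\begin{theorem}\label{thm:faster}
Suppose that the machine also has the usual word-RAM instructions on $O(\log n)$-bit integers. Then, for connected graphs with arbitrary positive real weights, the expected time in Theorem~\ref{thm:main} can be reduced to $O(m\log n)$.
\end{theorem}

\subsection*{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ckr} contains the entire proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:faster} is derived afterwards, in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{MS}, we work on a unit-cost real RAM with arithmetic, comparison and truncation, and graphs are given by adjacency lists. We assume that $n\ge2$ and that $G$ is connected.%
\footnote{Otherwise, join the components by fewer than $n$ edges of weight $\Delta$. This changes neither the labels~\eqref{eq:ckr} nor the bound in Theorem~\ref{thm:main}.}
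For nonempty $S\subseteq X$, write $\rho(S,v)=\min_{x\in S}\rho(x,v)$.

The proof of Theorem~\ref{thm:main} uses one outside result, the running time of Dijkstra's algorithm with Fibonacci heaps~\cite{FT}: in a connected multigraph with $p$ vertices, $q$ edges and positive weights, the distances and a shortest-path tree from a given source can be computed in $O(q+p\log p)$ time.

\section{Fast CKR partitions}\label{sec:ckr}

We keep a shrinking set $S$ of \emph{centers}. Each vertex $v$ stores a nearest center $c(v)$ and its distance $d(v)$ from that center. Ties may be broken arbitrarily. The \emph{cell} of $x\in S$ is $\{v: c(v)=x\}$.

When a center is deleted, its cell $C$ is redistributed using a multigraph $G_C$ on $C\cup\{s\}$, in which the new vertex $s$ stands for everything outside $C$. The edges of $G$ inside $C$ are kept. Each edge $wu$ of $G$ with $w\notin C$ and $u\in C$ becomes an edge $su$ of weight $d(w)+\omega(w,u)$, \emph{marked} with the center $c(w)$.

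\begin{algorithm}[ht]
\caption{CKR-by-Deletion}\label{alg:delete}
\begin{algorithmic}[1]
\REQUIRE Graph $G=(X,E,\omega)$, scale $\Delta>0$
\ENSURE Labels $P(v)$ of a CKR partition
\STATE Draw $R$ uniformly from $[\Delta/4,\Delta/2]$
\STATE $S:=X$;\quad $c(v):=v$ and $d(v):=0$ for all $v\in X$
\FOR{$i:=n$ down to $1$}
 \STATE Remove a uniformly random center $x_i$ from $S$, and let $C$ be its cell
 \STATE $P(v):=i$ for all $v\in C$ with $d(v)\le R$ \label{ln:label}
 \IF{$i>1$}
  \STATE Compute a shortest-path tree of $G_C$ from $s$ \label{ln:sssp}
  \FORALL{$v\in C$}
   \STATE $d(v):=$ the length of the tree path from $s$ to $v$
   \STATE $c(v):=$ the mark on the first edge of that path
  \ENDFOR
 \ENDIF
\ENDFOR
\RETURN $P$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:nearest}
At the start of every round of Algorithm~\ref{alg:delete}, every vertex $v$ satisfies $c(v)\in S$ and $d(v)=\rho(c(v),v)=\rho(S,v)$.
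\end{lemma}

\begin{proof}
This holds initially. Suppose it holds at the start of round $i>1$, and let $S$ be the set of centers left after $x_i$ is removed. Vertices outside $C$ keep their nearest center. They include all of $S$, since each center is its own unique nearest center.

Now fix $v\in C$, and let $D$ be its distance from $s$ in $G_C$. Take a shortest path in $G$ from $S$ to $v$, and let $w$ be its last vertex outside $C$. The part up to $w$ has length at least $d(w)$, so the remainder gives a path from $s$ to $v$ in $G_C$ of length at most $\rho(S,v)$. Hence $D\le\rho(S,v)$, and in particular $G_C$ is connected. Conversely, let $y\in S$ be the mark on the first edge of the tree path to $v$. That edge stands for a walk in $G$ from $y$ of the same length, so $\rho(y,v)\le D$. Together,
\[ \rho(S,v)\le\rho(y,v)\le D\le\rho(S,v). \]
Thus the new values $c(v)=y$ and $d(v)=D$ are correct.
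\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with correctness. The ordering $x_1,\ldots,x_n$ is uniform and independent of $R$, and round $i$ starts with $S=\{x_1,\ldots,x_i\}$. Fix $v$ and let $k=\ell(v)$. At the start of round $k$, the only center within distance $R$ of $v$ is $x_k$. By Lemma~\ref{lem:nearest}, $c(v)=x_k$ and $d(v)\le R$, so line~\ref{ln:label} sets $P(v)=k$. In later rounds no center is within distance $R$ of $v$, so $P(v)$ is not changed again. Hence $P=\ell$.

For the running time, store $S$ in an array and each cell in a list. The graph $G_C$ has $|C|+1\le n$ vertices and at most $\sum_{v\in C}\deg(v)$ edges, and is built by scanning the adjacency lists of $C$. After line~\ref{ln:sssp}, one traversal of the tree updates $c$ and $d$ and appends each $v\in C$ to its new cell. So a round takes $O(W(C))$ time, where
\[ W(C)=\sum_{v\in C}\bigl(\deg(v)+\log n\bigr). \]
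Whatever happened before round $i$, the $i$ current cells partition $X$, and $C$ is chosen uniformly among them. Therefore $\mathbb E[W(C)]=W(X)/i$, and the total expected time is
\[ O\Bigl(\sum_{i=1}^{n}\frac{2m+n\log n}{i}\Bigr)=O(m\log n+n\log^2 n). \qedhere \]
\end{proof}

\section{Applications}\label{sec:app}

Suppose that line~\ref{ln:sssp} is carried out by any algorithm taking $O(q+p\,f(n))$ expected time on $p\le n$ vertices and $q$ edges, where $f\ge1$. Replacing $\log n$ by $f(n)$ in the definition of $W$ shows that Algorithm~\ref{alg:delete} takes expected time
\begin{equation}\label{eq:general}
 O\bigl((m+n f(n))\log n\bigr).
\end{equation}
For instance, a recent preprint of Gholami and Hajiaghayi~\cite{GH} reports $f(n)=O(\log\log\log n)$ using only comparisons and additions of weights. For Theorem~\ref{thm:faster} we use the following result instead.

\begin{theorem}[\cite{Thorup}]\label{thm:thorup}
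On a word RAM, the distances from a source in a connected undirected graph with $q$ edges and positive integer weights, each fitting in a word, can be computed deterministically in $O(q)$ time.
\end{theorem}

Parallel edges at $s$ are handled by keeping a lightest one, and a shortest-path tree is recovered from the distances in linear time. If $G$ has integer weights bounded by $n^{O(1)}$, then so does every $G_C$, and~\eqref{eq:general} becomes $O(m\log n)$. Real weights are handled by rounding, which rarely matters because $R$ is random.

\begin{proof}[Proof of Theorem~\ref{thm:faster}]
Let $\varepsilon=\Delta/n^4$, and let $\rho'$ be the shortest-path metric of the weights
\[ \omega'(e)=\varepsilon\bigl\lceil \min\{\omega(e),\Delta\}/\varepsilon\bigr\rceil. \]
In units of $\varepsilon$, these are integers between $1$ and $n^4$. For all $u,v\in X$,
\begin{equation}\label{eq:sandwich}
 \rho'(u,v)\le R\ \Longrightarrow\ \rho(u,v)\le R\ \Longrightarrow\ \rho'(u,v)\le R+n\varepsilon .
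\end{equation}
The first implication holds because $R<\Delta$, and every edge with $\omega'(e)<\Delta$ has $\omega(e)\le\omega'(e)$. The second holds because $\omega'\le\omega+\varepsilon$ and a shortest path has fewer than $n$ edges.

Run Algorithm~\ref{alg:delete} on the rounded weights, in $O(m\log n)$ expected time, but execute line~\ref{ln:label} twice in each round: with radius $R$ for an array $P$, and with radius $R+n\varepsilon$ for an array $P'$. The correctness argument of Section~\ref{sec:ckr} applies to either radius, so~\eqref{eq:sandwich} gives $P'\le\ell\le P$ pointwise, where $\ell$ is defined by the original metric $\rho$. If $P'=P$, return $P$. Otherwise evaluate~\eqref{eq:ckr} directly, for the same ordering and the same $R$, by $n$ runs of Dijkstra's algorithm on $G$. In both cases the output is $\ell$.

The second case requires one of the at most $n^2$ values $\rho'(u,v)$ to lie in $(R,R+n\varepsilon]$. This has probability at most $n^2\cdot n\varepsilon/(\Delta/4)=4/n$. It therefore adds $O(m+n\log n)$ to the expected time, which is $O(m\log n)$ since $m\ge n-1$.
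\end{proof}

\end{document}
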